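# Lagrangian mean curvature flow with convex potential: a proof by the maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smoczyk and Wang proved that the mean curvature flow of a Lagrangian graph in $T^{2n}$ with convex potential exists for all time and converges smoothly to a flat Lagrangian submanifold. We give a short proof in which the Hessian bounds, the curvature estimate and the decay estimate all follow from the scalar weak maximum principle. The main step compares $D^2u$ with the solution of the linearized equation that agrees with it at an earlier time.

## 1. Introduction

We prove the following result, Theorem A of [SW].

**Theorem 1 (Smoczyk–Wang).** *Let $\Sigma\subset T^{2n}=T^n\times T^n$ be a Lagrangian submanifold that is the graph of a smooth map $f:T^n\to T^n$. Suppose that its local potential is convex, meaning $\langle df(v),Jv\rangle>0$ for all $v\neq0$. Then the mean curvature flow of $\Sigma$ exists for all time and converges smoothly to a flat Lagrangian submanifold.*

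### Previous proofs

The main difficulty is to pass from bounds on the Hessian of the potential to higher regularity. The proofs known to me do this with the following results.

| Source | Results used for this step |
|---|---|
| Smoczyk–Wang [SW]; see also Smoczyk [S] | Krylov's $C^{2,\alpha}$ theorem; alternatively, in [SW], Huisken's monotonicity formula, blow-up and White's regularity theorem |
| Chau–Chen–He [CCH] | A mean curvature bound, blow-up and Yuan's Bernstein theorem |
| Nguyen–Yuan [NY], Chau–Chen–Yuan [CCY], Tsai–Tsui–Wang [TTW] | The Krylov–Safonov estimate, blow-up and a Bernstein theorem |

For convergence, [SW], [CCY] and [TTW] invoke Simon's theorem.

The later papers also prove more. They treat entire Lipschitz graphs and obtain the bound $|D^3u|^2\le C/t$ [CCH], and they allow weakly convex [CCY] and two-convex [TTW] potentials. Recently Lee and Wang [LW] treated asymptotically conical almost isoclinic Lagrangians. They use blow-up in even dimensions. In odd dimensions they use a pointwise curvature estimate, under a pinching condition that convexity does not imply.

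The shortest proof I can assemble from this literature bounds the Hessian by the maximum principle, as in [CCY], and then quotes Krylov's theorem. That theorem rests in turn on the Krylov–Safonov weak Harnack inequality.

### What is new

The contribution is the proof, which uses none of the results in the table. It also uses no tensor maximum principle, no integral or measure estimate, and no Łojasiewicz–Simon inequality. It rests on two observations.

1. If $h$ solves the linearized equation, then $\langle (D^2u)^{-1}Dh,Dh\rangle$ is a subsolution (Lemma 3). This one computation gives both Hessian bounds, a gradient estimate for all periodic solutions of the linearized equation, and exponential decay.
2. By that gradient estimate, on a time interval of controlled length $D^2u$ is uniformly close to a solution of the linearized equation (Lemma 5). The trace of the difference is then a barrier for $|D^3u|^2$.

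The second step replaces the nonlinear regularity theory, and I have not found it in the literature.

Several ingredients have antecedents. When $h$ is the Lagrangian angle, the gradient estimate is the mean curvature estimate of [S] and [CCH], proved there by the tensor maximum principle. The signs in Lemma 3 express concavity and inverse concavity of the operator, and the use of inverse concavity to obtain convexity goes back to [ALL] and [A]. Inequality (8) uses ellipticity as the Evans–Krylov argument does; see [CS]. Proposition 6 is the classical Bernstein technique for a quantity of small oscillation.

### The analytic statement

For a symmetric matrix $X$ with eigenvalues $\mu_i$, put $F(X)=\sum_i\arctan\mu_i$. This is a smooth branch of $\arg\det(I+\sqrt{-1}X)$, so
$$dF_X(Y)=\operatorname{tr}\big((I+X^2)^{-1}Y\big).\tag{1}$$

Fix a flat torus $\mathbb T=\mathbb R^n/\mathcal L$. "Periodic" means $\mathcal L$-periodic in $x$. Every function with periodic Hessian is a quadratic polynomial plus a periodic function: subtract the polynomial that removes the mean of the Hessian and then the mean of the remaining gradient.

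**Theorem 2.** *Let $u_0=q+w_0$, where $q$ is a quadratic polynomial and $w_0$ is smooth and periodic. Suppose $\Lambda^{-1}I\le D^2u_0\le\Lambda I$ for some $\Lambda\ge1$. Then*
$$u_t=F(D^2u),\qquad u(\cdot,0)=u_0\tag{2}$$
*has a smooth solution $u=q+w$, with $w$ periodic, for all $t\ge0$. Moreover:*

- *(a) $\Lambda^{-1}I\le D^2u\le\Lambda I$;*
- *(b) $t\,|D^3u|^2\le C(n,\Lambda)$;*
- *(c) $Dw\to0$ exponentially in every $C^k(\mathbb T)$ as $t\to\infty$.*

Besides the weak maximum principle, the proof uses only the following textbook facts on $\mathbb T$ (see [K], [L]).

* **Existence.** A smooth strictly parabolic equation with smooth initial data has a unique smooth solution for a short time. A linear equation $h_t=a^{ij}h_{ij}$, with smooth positive definite coefficients on $\mathbb T\times[s,T]$, has one on all of $[s,T]$.
* **Linear Schauder estimates.** Suppose $(a^{ij})$ is uniformly positive definite and its spatial derivatives of order $\le k$ are bounded in $C^{\alpha,\alpha/2}$. Then a bounded solution of $h_t=a^{ij}h_{ij}$ has its spatial derivatives of order $\le k+2$ bounded in $C^{\alpha,\alpha/2}$, away from the initial time.

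We apply the Schauder estimates only after (a) and (b) have been proved.

## 2. The linearized equation

By (1), the equation $w_t=F(D^2q+D^2w)$ is strictly parabolic on $\mathbb T$. Let $u=q+w$ be the resulting solution of (2), on its maximal interval $[0,T_*)$. Subscripts on functions denote derivatives, and repeated indices are summed. Put
$$M=D^2u,\qquad a=(I+M^2)^{-1},\qquad \Box=\partial_t-a^{ij}\partial_i\partial_j .$$
Call $h$ *caloric* if $\Box h=0$. The coordinates $x_i$ are caloric. Differentiating (2) shows that $u_i$, $w_i$ and $u_t=F(M)$ are caloric too.

For symmetric matrices $X,Y$ define
$$B(X,Y)=\operatorname{tr}(aMXaY)=\sum_{i,j}\frac{\mu_i\,X_{ij}Y_{ij}}{(1+\mu_i^2)(1+\mu_j^2)},$$
where the sum is written in an orthonormal basis in which $M=\operatorname{diag}(\mu_i)$. The form $B$ is symmetric, and it is positive definite where $M>0$.

Write $M_k=\partial_kM$. Since $\partial_ka=-a(M_kM+MM_k)a$, differentiating $\Box h=0$ gives
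$$\Box h_k=-2B(M_k,D^2h),\qquad\text{and in particular}\qquad \Box u_{kl}=-2B(M_k,M_l).\tag{3}$$

**Lemma 3.** *If $h$ is caloric, then $\Gamma(h)=\langle M^{-1}Dh,Dh\rangle$ satisfies $\Box\,\Gamma(h)\le0$ wherever $M>0$.*

*Proof.* Put
$$v=M^{-1}Dh,\qquad N=D^2h,\qquad X=v^kM_k,\qquad Y=N-X.$$
For $\partial=\partial_t$ or $\partial_k$ we have
$$\partial\,\Gamma=2v^i\,\partial h_i-v^iv^j\,\partial u_{ij}.$$
Differentiating $Mv=Dh$ and using the symmetry of $u_{ijk}$ gives $M\,\partial_lv=Ye_l$, where $e_l$ is the $l$th coordinate vector. Hence
$$\partial_l\partial_k\Gamma=2v^ih_{ikl}-v^iv^ju_{ijkl}+2\langle M^{-1}Ye_l,Ye_k\rangle .$$
By (3),
$$
\begin{aligned}
\Box\,\Gamma&=-4B(X,N)+2B(X,X)-2\operatorname{tr}(M^{-1}YaY)\\
&=-2B(N,N)-2\big[\operatorname{tr}(M^{-1}YaY)-B(Y,Y)\big].
\end{aligned}
$$
We have $B(N,N)\ge0$, and the bracket equals
$$\sum_{i,j}\Big(\frac1{\mu_i}-\frac{\mu_i}{1+\mu_i^2}\Big)\frac{Y_{ij}^2}{1+\mu_j^2}\ \ge\ 0.\qquad\blacksquare$$

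From now on $\lambda=(1+\Lambda^2)^{-1}$, and $\|\cdot\|$ is the supremum norm on $\mathbb T$. The positive constants $c,C_0,C_1,C_2$ depend only on $n$ and $\Lambda$.

**Corollary 4.** *On $[0,T_*)$ we have*
$$\Lambda^{-1}I\le M\le\Lambda I,\qquad \lambda I\le a\le I.\tag{4}$$
*If $h$ is caloric on $\mathbb T\times[s,T]$, where $0\le s<T<T_*$, then*
$$(t-s)\,\|Dh(\cdot,t)\|^2\le C_0\,\|h(\cdot,s)\|^2\qquad(s\le t\le T).\tag{5}$$

*Proof.* For a constant unit vector $e$, the functions
$$\Gamma(e\cdot Du)=\langle Me,e\rangle,\qquad \Gamma(e\cdot x)=\langle M^{-1}e,e\rangle$$
are periodic and are initially at most $\Lambda$. By Lemma 3 and the maximum principle, they remain at most $\Lambda$ as long as $M>0$. So there is no first time at which $M$ degenerates, and (4) follows.

By (4),
$$\Box(h^2)=-2a^{ij}h_ih_j\le-\frac{2\lambda}{\Lambda}\,\Gamma(h).$$
Together with Lemma 3, this gives
$$\Box\Big(h^2+\frac{2\lambda}{\Lambda}(t-s)\Gamma(h)\Big)\le0 .$$
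The maximum principle and $|Dh|^2\le\Lambda\,\Gamma(h)$ yield (5) with $C_0=\Lambda^2/(2\lambda)$. $\blacksquare$

## 3. The curvature estimate

Fix $T\in(0,T_*)$. For $0\le s<T$, let $U^s$ be the symmetric matrix function on $\mathbb T\times[s,T]$ whose entries solve the linear problem
$$\Box U^s=0,\qquad U^s(\cdot,s)=M(\cdot,s).$$
By (3), $\Box\langle Me,e\rangle\le0$ for every constant vector $e$. The maximum principle, applied to $\langle(M-U^s)e,e\rangle$ and to $\langle U^se,e\rangle$, gives
$$M\le U^s\le\Lambda I.\tag{6}$$

Put
$$G^s=\operatorname{tr}(U^s-M),\qquad Q=|D^3u|^2=\sum_{i,j,k}u_{ijk}^2 .$$
By (3), (4) and (6), with $c=2\lambda^2/\Lambda$,
$$0\le G^s\le n\Lambda,\qquad \Box G^s=2\sum_kB(M_k,M_k)\ge c\,Q.\tag{7}$$
To use $G^s$ as a barrier for $Q$, we need it to be small.

**Lemma 5.** *For every $\delta>0$ there is $\tau=\tau(n,\Lambda,\delta)\in(0,1)$ such that, for $s=(1-\tau)T$, we have $G^s\le\delta$ on $\mathbb T\times[s,T]$.*

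*Proof.* Let $\gamma(s)$ be the maximum of $G^s$ on $\mathbb T\times[s,T]$. Fix $0\le s<r<T$ and put
$$W=F(U^s)-F(M).$$
On the segment from $M$ to $U^s$ we have $\lambda I\le(I+X^2)^{-1}\le I$. Since $U^s-M\ge0$, integrating (1) along this segment gives
$$\lambda G^s\le W\le G^s.\tag{8}$$

Both $U^s$ and $F(M)=u_t$ are caloric. The chain rule and (5), applied to the entries of $U^s$, therefore give
$$\Box W=-a^{kl}\,d^2F_{U^s}(\partial_kU^s,\partial_lU^s)\le\frac{C_1}{r-s}\qquad\text{on }\mathbb T\times[r,T].$$
Here we used that $d^2F$ is bounded on the compact set $\{0\le X\le\Lambda I\}$.

Now consider $G^r-G^s+W$ on $\mathbb T\times[r,T]$. The difference $G^r-G^s=\operatorname{tr}(U^r-U^s)$ is caloric. At $t=r$ we have $G^r=0$, so $G^r-G^s+W\le0$ there by (8). The maximum principle gives
$$G^r-G^s+W\le C_1\frac{T-r}{r-s}.$$
Since $W\ge\lambda G^s$, we conclude that
$$\gamma(r)\le(1-\lambda)\,\gamma(s)+C_1\frac{T-r}{r-s}.\tag{9}$$

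Take $\eta\in(0,\tfrac12]$ and $s_k=(1-\eta^k)T$. Then
$$\frac{T-s_{k+1}}{s_{k+1}-s_k}=\frac{\eta}{1-\eta}\le2\eta,$$
so iterating (9) gives
$$\gamma(s_k)\le(1-\lambda)^k\,n\Lambda+\frac{2C_1\eta}{\lambda}.$$
Choose $\eta$ and $k\ge1$ so that each term is at most $\delta/2$, and put $\tau=\eta^k$. $\blacksquare$

**Proposition 6.** *On $[0,T_*)$ we have $t\,Q\le C(n,\Lambda)$.*

*Proof.* Differentiating (2) three times, and writing $M_{ij}=\partial_i\partial_jM$, gives
$$\Box u_{ijk}=d^2F(M_{ij},M_k)+d^2F(M_{ik},M_j)+d^2F(M_{jk},M_i)+d^3F(M_i,M_j,M_k).$$
The derivatives of $F$ are evaluated at $M$, so they are bounded by (4). With $C=C(n,\Lambda)$, Young's inequality yields
$$\Box Q\le-2\lambda|D^4u|^2+C|D^4u|\,Q+CQ^2\le C_2Q^2.\tag{10}$$

Apply Lemma 5 with $\delta=c/(4C_2)$, and put $s=(1-\tau)T$ and $\phi=\delta+G^s$. Then $\delta\le\phi\le2\delta$. Let
$$m=\max_{\mathbb T\times[s,T]}\frac{(t-s)Q}{\phi}.$$
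Suppose $m>0$. At a maximum point we have $t>s$ and $Q>0$, and the function $(t-s)Q-m\phi$ attains its maximum value $0$ there. At that point, (7) and (10) give
$$
\begin{aligned}
0\le\Box\big((t-s)Q-m\phi\big)&\le Q+C_2(t-s)Q^2-cmQ\\
&=Q\,(1+C_2m\phi-cm)\\
&\le Q\,(1-cm/2).
\end{aligned}
$$
Thus $m\le2/c$, which also holds if $m=0$. Taking $t=T$, we obtain
$$\tau T\,Q(\cdot,T)\le2\delta m\le 1/C_2 .$$
Since $T\in(0,T_*)$ was arbitrary and $\tau$ depends only on $n$ and $\Lambda$, the proposition follows. $\blacksquare$

## 4. Proofs of the theorems

We use the elementary interpolation inequality
$$\|D\varphi\|^2\le C(n)\,\|\varphi\|\,\|D^2\varphi\|\tag{11}$$
for periodic $\varphi$, which follows from Taylor's formula.

### Proof of Theorem 2

*Long-time existence.* Fix $t_0\in(0,T_*)$. By Proposition 6, both $D^3u$ and $\partial_tu_i=a^{kl}u_{ikl}$ are bounded on $[t_0,T_*)$. Applying (11) to $u_i(\cdot,t)-u_i(\cdot,t')$ shows that $M$ is uniformly $\frac12$-Hölder in $t$ there. It is also uniformly Lipschitz in $x$. Hence $a$ is bounded in $C^{\alpha,\alpha/2}$ for any fixed $\alpha\in(0,1)$.

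The functions $w_i$ are periodic and caloric, so they are bounded. If the spatial derivatives of $a$ up to order $k$ are bounded in $C^{\alpha,\alpha/2}$, the Schauder estimates bound those of $w_i$ up to order $k+2$, and hence those of $a$ up to order $k+1$. By induction, and by smoothness on compact time intervals,
$$\sup_{0\le t<T_*}\|D^kw(\cdot,t)\|<\infty\qquad\text{for every }k\ge1.\tag{12}$$
Also $|w_t|\le n\pi/2$. If $T_*$ were finite, $w$ would converge smoothly as $t\to T_*$, and short-time existence would extend it. So $T_*=\infty$. Statements (a) and (b) are now (4) and Proposition 6.

*Convergence.* Let $d$ be the diameter of $\mathbb T$. Each $w_i(\cdot,t)$ has mean zero, so $\|w_i\|\le d\,\|Dw_i\|$. With $\sigma=4C_0d^2$, estimate (5) gives
$$\|w_i(\cdot,t+\sigma)\|\le d\,\|Dw_i(\cdot,t+\sigma)\|\le\tfrac12\|w_i(\cdot,t)\|\qquad(t\ge0).$$
Thus $\|Dw\|$ decays exponentially. By (11), (12) and induction, so does $\|D^kw\|$ for every $k\ge1$. This proves (c). $\blacksquare$

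### Proof of Theorem 1

Lift $f$ to a map $\mathbb R^n\to\mathbb R^n$. Its differential is periodic, symmetric by the Lagrangian condition, and positive definite by hypothesis. The lift is therefore $Du_0$ for a function $u_0=q+w_0$. By compactness, $u_0$ satisfies the hypothesis of Theorem 2 for some $\Lambda$, with $\mathbb T=T^n$.

Let $u$ be the solution given by Theorem 2. Since $Du-Du_0$ is periodic, $\Phi(x,t)=(x,Du(x,t))$ descends to a family of Lagrangian embeddings $T^n\to T^{2n}$ starting at $\Sigma$. The induced metric is $I+M^2=a^{-1}$.

The components of $\Phi$ are caloric, so $\Phi_t=a^{ij}\Phi_{ij}$. The normal part of the right side is, by definition, the mean curvature vector $H$. So these graphs are the mean curvature flow of $\Sigma$, and it exists for all time. By (c), they converge smoothly to the graph of the affine map $Dq$, which is a flat, totally geodesic Lagrangian torus.

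The flow also converges in its normal parametrization. The tangential part of $\Phi_t$ is $D\Phi(\xi)$, where $\xi=aM\,Du_t$. If $\psi_t$ is the flow of $-\xi$ on $T^n$, then $\Phi(\psi_t(x),t)$ has velocity exactly $H$. By (c), $\xi$ decays exponentially in every $C^k$. Gronwall's inequality then shows that $\psi_t$ converges smoothly to a diffeomorphism. $\blacksquare$

**Remark.** Because the lattice in Theorem 2 is arbitrary, the unitarily rotated statement, Corollary A of [SW], follows as well. Lift a connected component of $\Sigma$ to an immersion of its universal cover in $\mathbb C^n$, and apply the given unitary map. The projection to $\mathbb R^n$ has uniformly invertible differential on a complete manifold, so it is a covering and hence a diffeomorphism. The deck group acts on $\mathbb R^n$ as a lattice of translations. The lift is therefore a gradient graph with periodic positive definite Hessian, and Theorem 2 applies.

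## References

[ALL] O. Alvarez, J.-M. Lasry, P.-L. Lions, *Convex viscosity solutions and state constraints*, J. Math. Pures Appl. 76 (1997), 265–288.

[A] B. Andrews, *Pinching estimates and motion of hypersurfaces by curvature functions*, J. Reine Angew. Math. 608 (2007), 17–33.

[CS] L. Caffarelli, L. Silvestre, *On the Evans–Krylov theorem*, Proc. Amer. Math. Soc. 138 (2010); arXiv:0905.1336.

[CCH] A. Chau, J. Chen, W. He, *Lagrangian mean curvature flow for entire Lipschitz graphs*, Calc. Var. Partial Differential Equations 44 (2012); arXiv:0902.3300.

[CCY] A. Chau, J. Chen, Y. Yuan, *Lagrangian mean curvature flow for entire Lipschitz graphs II*, Math. Ann. 357 (2013); arXiv:1105.6119.

[K] N. V. Krylov, *Lectures on Elliptic and Parabolic Equations in Hölder Spaces*, Amer. Math. Soc., 1996.

[LW] T.-K. Lee, M.-T. Wang, *Almost isoclinic Lagrangian mean curvature flow*, arXiv:2611.36660.

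[L] G. M. Lieberman, *Second Order Parabolic Differential Equations*, World Scientific, 1996.

[NY] T. A. Nguyen, Y. Yuan, *A priori estimates for Lagrangian mean curvature flows*, Int. Math. Res. Not. 2011, no. 19, 4376–4383.

[S] K. Smoczyk, *Longtime existence of the Lagrangian mean curvature flow*, Calc. Var. Partial Differential Equations 20 (2004), 25–46.

[SW] K. Smoczyk, M.-T. Wang, *Mean curvature flows of Lagrangian submanifolds with convex potentials*, J. Differential Geom. 62 (2002), 243–257; arXiv:math/0209349.

[TTW] C.-J. Tsai, M.-P. Tsui, M.-T. Wang, *Mean curvature flows of two-convex Lagrangians*, arXiv:2302.02512.
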